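\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb}

\def\kkk{\null\hfill $\Box$\smallskip}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\AA{{\bf A}}
\def\BB{{\bf B}}
\def\KK{{\bf K}}
\def\PP{{\bf P}}
\def\SS{{\bf S}}
\def\TT{{\bf T}}
\def\VV{{\bf V}}
\def\vol{{\rm vol}}
\def\sys{{\rm sys}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{con}[theorem]{Conjecture}
\newcommand{\proof}{{\noindent\bf Proof:{\ \ }}}

\title{Shortest billiard trajectories and Viterbo's inequality for products with a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Viterbo's volume--capacity inequality, in every dimension, for the Lagrangian product of a simplex and an arbitrary convex body. Equivalently, we find the sharp upper bound for the length of a shortest closed Minkowski billiard trajectory when either the table or the body defining the geometry is a simplex. The reason behind the inequality is that a table without short trajectories covers the space by lattice translations. The extremal tables are lattice tiles, and they include all Voronoi cells of the first kind. For the symplectic homology capacity the inequality survives, with the same constant, when the table is an arbitrary compact set. We also show that Viterbo's bound on the capacity holds up to a factor $1+o(1)$ whenever one factor is a $d$-polytope with $d+o(d)$ facets, and that this range is best possible.
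\end{abstract}

\section{Introduction}

How long can the shortest closed billiard trajectory be in a table of given volume? D.~Bezdek and K.~Bezdek \cite{BB}, extending the planar work of K.~Bezdek and Connelly \cite{BC}, turned questions of this kind into covering problems. They proved that the shortest generalized billiard trajectories of a convex body are the shortest closed polygonal paths that cannot be translated into its interior. Through Minkowski billiards their theorem has become a basic tool for studying Viterbo's conjecture. Our aim is to connect it with lattice coverings, and thereby to settle a case of that conjecture in all dimensions.

Let $\KK$ and $\TT$ be convex bodies in the Euclidean space $\E^d$, and let $h_\TT$ be the support function of $\TT$. The {\it $\TT$-length} of a closed polygonal path $q_0,q_1,\dots,q_m=q_0$ is $\sum_j h_\TT(q_j-q_{j-1})$. It does not change when $\TT$ is translated. We write $\xi_\TT(\KK)$ for the largest number $s$ such that
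\begin{center}
{\it every closed polygonal path of $\TT$-length at most $s$ has a translate in $\KK$.}
\end{center}
If $\TT$ is the unit ball, then by \cite{BB} this is the length of a shortest generalized billiard trajectory of $\KK$. In general it is the $\TT$-length of a shortest closed Minkowski billiard trajectory of $\KK$ in the geometry given by $\TT$, and
$$\xi_\TT(\KK)=\xi_\KK(\TT)=c_{\rm EHZ}(\KK\times\TT),$$
where $c_{\rm EHZ}$ is the Ekeland--Hofer--Zehnder capacity and $\KK\times\TT\subset T^*\E^d$ is the Lagrangian product. (See \cite{AO, ABKS} for smooth bodies and \cite{R1} for arbitrary ones.) For such products, Viterbo's conjecture \cite{V} asserts that the {\it systolic ratio}
$$\sys(\KK,\TT):=\frac{\xi_\TT(\KK)^d}{d!\,\vol(\KK)\,\vol(\TT)}$$
is at most $1$.

The inequality holds up to a factor $C^d$ \cite{AMO}. For centrally symmetric $\KK$ and $\TT$ it is equivalent to the symmetric Mahler conjecture \cite{AKO}, a proof of which was recently announced in \cite{O}. Without symmetry it can fail: Haim-Kislev and Ostrover \cite{HO} found two regular pentagons whose systolic ratio is
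$$\varrho>1\qquad(\varrho\approx 1.047).$$
So the question now is which bodies $\TT$ satisfy $\sys(\KK,\TT)\le 1$ for {\it every} $\KK$. We call these {\it Viterbo bodies}. Parallelotopes are Viterbo bodies \cite{Ba}. In the plane so are triangles and trapezoids \cite{R2} and, by the recent work of Balitskiy, Mitrofanov and Polyanskii \cite{BMP}, all quadrilaterals and the affinely regular hexagons. For simplices of dimension $d\ge3$ we know only of results with special partners $\KK$, notably those of Balitskiy \cite{Ba} and of Ostrover, Ramos and Tyukin \cite{ORT}.

We attach a lattice to each simplex $\TT$ of $\E^d$. There is a unique way to choose outer normal vectors $e_0,e_1,\dots,e_d$ of its facets so that
\begin{equation}\label{normal}
\sum_{i=0}^d e_i=o\qquad{\rm and}\qquad \sum_{i=0}^d h_\TT(e_i)=1 .
\end{equation}
Let $\Lambda_\TT$ be the lattice generated by these vectors. Our main result is the following.

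\begin{theorem}\label{zero}
Let $\TT$ be a simplex and $\KK$ be a convex body in $\E^d$, $d\ge1$. Then the translates of $\KK$ by the vectors of $\xi_\TT(\KK)\Lambda_\TT$ cover $\E^d$. Consequently,
\begin{equation}\label{main}
\xi_\TT(\KK)^d\le d!\,\vol(\KK)\,\vol(\TT),
\end{equation}
with equality if and only if this covering is a tiling.
\end{theorem}

Since the roles of $\KK$ and $\TT$ can be interchanged, (\ref{main}) also applies to billiards in a simplex with respect to any norm, symmetric or not. In particular, it applies to the classical billiard in any simplex.

The inequality is attained by a large family of tables. Given a scalar product $q$ on $\E^d$, we abbreviate $q(x,x)$ to $q(x)$ and consider the Voronoi cell
$$\VV_q:=\{x\in\E^d\ |\ q(x)\le q(x-v)\ {\rm for\ all}\ v\in\Lambda_\TT\}.$$

\begin{theorem}\label{first}
Let $\TT$ be a simplex. Then $\sys(\VV_q,\TT)=1$ if and only if $q(e_i,e_j)\le0$ for all $i\ne j$.
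\end{theorem}

These are the Voronoi cells {\it of the first kind} \cite{CS}. The scalar products in question form a cone of full dimension $\binom{d+1}{2}$. The family contains parallelotopes, the permutohedron of \cite{Ba}, and the Voronoi cell of the root lattice $A_d$ studied in \cite{ORT}.

Somewhat surprisingly, the convexity of the table can be dropped altogether. Let $c_{\rm SH}$ denote the symplectic homology capacity. It is defined for compact sets and agrees with $c_{\rm EHZ}$ on convex bodies \cite{I}.

\begin{theorem}\label{second}
Let $\TT$ be a simplex of $\E^d$ containing the origin in its interior, and let $\AA\subset\E^d$ be an arbitrary non-empty compact set. Then
$$c_{\rm SH}(\AA\times\TT)^d\le d!\,\vol(\AA)\,\vol(\TT).$$
\end{theorem}

Next we ask how far one can move away from the simplex, as measured by the number of facets.

\begin{theorem}\label{third}
Let $k\ge1$.

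\noindent (i) If $\TT$ is a $d$-polytope with $d+k$ facets, then every convex body $\KK$ of $\E^d$ satisfies
$$\sys(\KK,\TT)\le\Big(\frac{47(d+k)}{k}\Big)^{k/2}.$$

\noindent (ii) If $k\le d$, then there are a $d$-polytope $\TT$ with at most $d+k$ facets and a convex body $\KK$ such that $\sys(\KK,\TT)\ge\varrho^{\lfloor (k-1)/3\rfloor}$.
\end{theorem}

Thus, the bound $\xi_\TT(\KK)\le(1+o(1))(d!\,\vol(\KK\times\TT))^{1/d}$ holds for polytopes $\TT$ with $d+o(d)$ facets. For no fixed $\varepsilon>0$ does it hold for all polytopes with at most $(1+\varepsilon)d$ facets. The exact inequality holds for $d+1$ facets, and it can fail for $d+4$ facets. Between these two values we have the following result. A {\it frustum} is what remains of a simplex when a vertex is cut off by a hyperplane parallel to the opposite facet.

\begin{theorem}\label{fourth}
Every frustum is a Viterbo body. The Cartesian product of a Viterbo body with a segment or with a triangle is again a Viterbo body.
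\end{theorem}

Our method does not decide the general case of $d+2$ or $d+3$ facets. Nor does it decide the case of the Euclidean ball with an arbitrary table. Theorem~\ref{fourth} and the planar result of \cite{BMP} suggest the following.

\begin{con}\label{con}
Every $d$-polytope with $d+2$ facets is a Viterbo body.
\end{con}

Two ingredients of our proofs are old. The paths we use run along the simplices of the Freudenthal--Kuhn triangulation \cite{K}. Also, Viterbo \cite{V} already exploited the fact that a set of small volume misses a translate of a lattice, and obtained a non-sharp bound for Euclidean billiards. What is new here is the observation that, for the lattice $\Lambda_\TT$, these two ingredients fit together without any loss.

\section{Proof of Theorem~\ref{zero}}

We begin with two elementary properties of the vectors in (\ref{normal}). Any $d$ of them form a basis of $\Lambda_\TT$.

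\begin{lemma}\label{lemma1}
Let $\TT$ be a simplex in $\E^d$.

\noindent (i) We have $d!\,\vol(\TT)\det\Lambda_\TT=1$.

\noindent (ii) If $\lambda_0,\dots,\lambda_d\ge0$, then $h_\TT(\sum_i\lambda_ie_i)\le\sum_i\lambda_ih_\TT(e_i)$. Equality holds if at least one $\lambda_i$ is zero.
\end{lemma}

\proof
The affine map $p\mapsto(h_\TT(e_i)-\langle p,e_i\rangle)_{i=1}^d$ multiplies volumes by $\det\Lambda_\TT$. By (\ref{normal}) it takes $\TT$ onto $\{y\in\R^d\ |\ y_i\ge0,\ \sum_i y_i\le1\}$, which has volume $1/d!$. This gives $(i)$. The inequality in $(ii)$ is the sublinearity of $h_\TT$. If $\lambda_j=0$, then equality is attained at the vertex common to all the facets whose normals are the $e_i$ with $i\ne j$.
\kkk

For a permutation $\sigma$ of $\{0,1,\dots,d\}$, let $\PP_\sigma$ be the closed polygonal path that starts at $o$ and has the consecutive sides $e_{\sigma(0)},e_{\sigma(1)},\dots,e_{\sigma(d)}$. By (\ref{normal}) its $\TT$-length is $1$. The next statement is the heart of the paper.

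\begin{lemma}\label{lemma2}
If a convex body $\KK$ contains a translate of each path $\PP_\sigma$, then $\KK+\Lambda_\TT=\E^d$.
\end{lemma}

\proof
The hypothesis holds for all translates of $\KK$, so it is enough to find a lattice point in $\KK$.

Write each $x\in\E^d$ as $x=\sum_{i=1}^dx_ie_i$, put $x_0:=0$, and define
$$\gamma_x(t):=\sum_{i=0}^d\lfloor x_i+t\rfloor e_i\in\Lambda_\TT,\qquad 0\le t\le1 .$$
Since $\int_0^1\lfloor u+t\rfloor\,dt=u$ for every real $u$, we have
\begin{equation}\label{mean}
\int_0^1\gamma_x(t)\,dt=x .
\end{equation}
As $t$ runs from $0$ to $1$, each coefficient $\lfloor x_i+t\rfloor$ changes exactly once, and it increases by $1$. List the indices in the order in which these changes occur, breaking ties arbitrarily, and call the resulting permutation $\sigma$. Then all values of $\gamma_x$ are vertices of $\gamma_x(0)+\PP_\sigma$. Hence for each $x$ there is a vector $y$ with
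\begin{equation}\label{fit}
y+\gamma_x(t)\in\KK\qquad{\rm for\ all}\ t\in[0,1].
\end{equation}

Let $\pi:\E^d\to\KK$ be the nearest point map, and set
$$G(x):=\int_0^1\pi(\gamma_x(t))\,dt .$$
By convexity $G(x)\in\KK$. The functions $\gamma_x$ and $\gamma_{x'}$ differ only on a set of measure at most $\sum_i|x_i-x_i'|$, and $\pi$ is bounded. Therefore $G$ is continuous. By Brouwer's theorem $G$ has a fixed point $x\in\KK$.

For this $x$ put $n(t):=\gamma_x(t)-\pi(\gamma_x(t))$. Then (\ref{mean}) and $G(x)=x$ give
\begin{equation}\label{balance}
\int_0^1n(t)\,dt=o .
\end{equation}
The nearest point map satisfies $\langle n(t),z-\pi(\gamma_x(t))\rangle\le0$ for all $z\in\KK$. Taking $z=y+\gamma_x(t)$, with $y$ as in (\ref{fit}), we get
$$\langle n(t),y\rangle+|n(t)|^2\le0\qquad{\rm for\ all}\ t\in[0,1].$$
Integrating and using (\ref{balance}), we find that $n(t)=o$ for almost all $t$. For any such $t$ the lattice point $\gamma_x(t)$ belongs to $\KK$.
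\kkk

Now let $\KK$ be an arbitrary convex body and put $\xi:=\xi_\TT(\KK)$. The paths $\xi\PP_\sigma$ have $\TT$-length $\xi$, so each of them has a translate in $\KK$. Lemma~\ref{lemma2}, applied to $\xi^{-1}\KK$, shows that $\KK+\xi\Lambda_\TT=\E^d$. A lattice covering has density at least $1$, and the density equals $1$ precisely when the covering is a tiling. By Lemma~\ref{lemma1} this density is
$$\frac{\vol(\KK)}{\xi^d\det\Lambda_\TT}=\frac{1}{\sys(\KK,\TT)} .$$
This completes the proof of Theorem~\ref{zero}.

\section{Proof of Theorem~\ref{first}}

First we show that the paths $\PP_\sigma$ are the only ones that need to be tested. Reductions of this type are used in \cite{Ba} and \cite{BMP}.

\begin{lemma}\label{lemma3}
Let $\TT$ be a simplex. If a convex body $\KK$ contains a translate of each $\PP_\sigma$, then $\xi_\TT(\KK)\ge1$.
\end{lemma}

\proof
Choose vectors $y_\sigma$ with $y_\sigma+\PP_\sigma\subset\KK$. Let $q_0,\dots,q_m=q_0$ be a closed polygonal path of $\TT$-length $1$. It is enough to translate this path into $\KK$, because shorter paths are smaller homothetic copies of paths of length $1$.

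Write each side as a non-negative combination of $e_0,\dots,e_d$ with at least one zero coefficient. Summing over the first $j$ sides, we obtain
$$q_j-q_0=\sum_{i=0}^df_i(j)e_i,$$
where each $f_i$ is non-decreasing and $f_i(0)=0$. The path is closed, so the numbers $f_i(m)$ are all equal. By Lemma~\ref{lemma1}$(ii)$ and (\ref{normal}), their common value is the $\TT$-length of the path, namely $1$.

Let $\tau_0,\dots,\tau_d$ be independent random variables with values in $\{1,\dots,m\}$ such that ${\rm Prob}(\tau_i\le j)=f_i(j)$. Let $\sigma$ be a permutation that sorts them, chosen by a fixed rule. The point $w_j:=\sum_{i:\,\tau_i\le j}e_i$ is a vertex of $\PP_\sigma$, and its expectation is $q_j-q_0$. Thus $y_\sigma+w_j\in\KK$ for all $j$. Taking expectations gives $y+q_j-q_0\in\KK$ for all $j$, where $y$ is the expectation of $y_\sigma$.
\kkk

Since $\vol(\VV_q)=\det\Lambda_\TT$, Lemma~\ref{lemma1} gives $\sys(\VV_q,\TT)=\xi_\TT(\VV_q)^d$. This is at most $1$ by Theorem~\ref{zero}. So, by Lemma~\ref{lemma3}, the ratio equals $1$ if and only if $\VV_q$ contains a translate of each $\PP_\sigma$.

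Assume first that it does, and let $i\ne j$. Then $\VV_q$ contains two points that differ by $e_i+e_j$. Being convex and symmetric about $o$, it contains $(e_i+e_j)/2$. Comparing this point with its translate by $-e_j$, we get $q(e_i+e_j)\le q(e_i-e_j)$. That is, $q(e_i,e_j)\le0$.

Conversely, assume that $c_{ij}:=-q(e_i,e_j)\ge0$ for all $i\ne j$. Since $\sum_ie_i=o$, we have Selling's identity
$$q\Big(\sum_{i=0}^dx_ie_i\Big)=\sum_{i<j}c_{ij}(x_i-x_j)^2 .$$
Fix $\sigma$. After relabelling we may assume that it is the identity. The function
$$g\Big(\sum_{i=0}^dx_ie_i\Big):=\sum_{i<j}c_{ij}(x_i-x_j)(x_i-x_j-1)$$
is well defined and differs from $q$ by a linear function. Hence $g(x)=q(x-z)-q(z)$ for some $z\in\E^d$. Clearly $g\ge0$ on $\Lambda_\TT$. At the vertices of $\PP_\sigma$ we have $x_i-x_j\in\{0,1\}$ for all $i<j$, and so $g=0$ there. Therefore each of these vertices is a lattice point nearest to $z$ with respect to $q$. This means that $\PP_\sigma-z\subset\VV_q$, and Theorem~\ref{first} follows.

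\section{Proof of Theorem~\ref{second}}

We use Irie's description of $c_{\rm SH}$ for fiberwise convex compact sets \cite[Section 3]{I}. For the set $\AA\times\TT$ it reads as follows.

Let ${\cal L}$ be the space of loops $\gamma:\R/\Z\to\E^d$ of Sobolev class $W^{1,2}$. Let ${\cal L}^0$ be the set of loops that are not contained in $\AA$. For $a>0$ put
$${\cal L}^a:={\cal L}^0\cup\Big\{\gamma\in{\cal L}\ \Big|\ \int_0^1h_\TT(\dot\gamma(t))\,dt<a\Big\}.$$
Take any closed ball $\BB\supset\AA$. Assigning to each point the constant loop at that point defines a map of pairs
$$j^a:(\E^d,\E^d\setminus\BB)\to({\cal L}^a,{\cal L}^0).$$
Then $c_{\rm SH}(\AA\times\TT)$ is the infimum of those $a>0$ for which $j^a$ induces the zero map on the homology group $H_d$.

The next statement is a smooth counterpart of Lemma~\ref{lemma2}.

\begin{lemma}\label{lemma4}
There are a number $R$ and a continuous family of loops $\gamma_{x,s}\in{\cal L}$, indexed by $x\in\E^d$ and $s\in[0,1]$, with the following properties.

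\noindent (i) The loop $\gamma_{x,0}$ is constant at $x$, and $\gamma_{x,s}$ stays within distance $R$ of $x$.

\noindent (ii) We have $\int_0^1h_\TT(\dot\gamma_{x,s}(t))\,dt\le1$.

\noindent (iii) The loop $\gamma_{x,1}$ passes through a point of $\Lambda_\TT$.
\end{lemma}

\proof
Put $\eta:=1/(2d+2)$. Choose a smooth non-decreasing function $\varphi:\R\to\R$ such that $\varphi(u+1)=\varphi(u)+1$, and such that $\varphi(u)=\lfloor u\rfloor$ whenever the fractional part of $u$ is at least $\eta$. Let $\varphi_s(u):=(1-s)u+s\varphi(u)$. With $x_0,\dots,x_d$ as in the proof of Lemma~\ref{lemma2}, define
$$\gamma_{x,s}(t):=\sum_{i=0}^d\varphi_s(x_i+t)e_i=x+s\sum_{i=0}^d\big(\varphi(x_i+t)-x_i-t\big)e_i .$$
The function $\varphi(u)-u$ is smooth and $1$-periodic. So these are smooth loops, they depend continuously on $(x,s)$, and they satisfy $(i)$.

We have $\varphi_s'\ge0$, and $\varphi_s'$ has integral $1$ over a period. Thus Lemma~\ref{lemma1}$(ii)$ and (\ref{normal}) give $(ii)$.

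Finally, the set of $t\in[0,1]$ for which some $x_i+t$ has fractional part less than $\eta$ has measure at most $(d+1)\eta=1/2$. For every other $t$ the point $\gamma_{x,1}(t)$ lies in $\Lambda_\TT$.
\kkk

Let $r>0$ satisfy $r^d\det\Lambda_\TT>\vol(\AA)$. Then $\AA+r\Lambda_\TT\ne\E^d$, so there is a point $z$ such that $z+r\Lambda_\TT$ is disjoint from $\AA$. Consider the loops
$$H_s(x):=z+r\gamma_{(x-z)/r,\,s}.$$
Choose $\BB$ so that it contains the $rR$-neighbourhood of $\AA$, and let $a>r$. By $(i)$ and $(ii)$, $H_s$ is a homotopy of maps of pairs $(\E^d,\E^d\setminus\BB)\to({\cal L}^a,{\cal L}^0)$ with $H_0=j^a$. By $(iii)$, the map $H_1$ sends all of $\E^d$ into ${\cal L}^0$. Hence $j^a$ induces the zero map in homology, and so $c_{\rm SH}(\AA\times\TT)\le r$.

Letting $r^d$ decrease to $\vol(\AA)/\det\Lambda_\TT=d!\,\vol(\AA)\,\vol(\TT)$ finishes the proof of Theorem~\ref{second}.

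\section{Proof of Theorem~\ref{third}}

If $\TT$ is contained in a simplex $\SS$, then $h_\TT\le h_\SS$, and so $\xi_\TT(\KK)\le\xi_\SS(\KK)$. By Theorem~\ref{zero} this gives
$$\sys(\KK,\TT)\le\frac{\vol(\SS)}{\vol(\TT)} .$$
Hence part $(i)$ follows from the next statement.

\begin{lemma}\label{lemma5}
Every $d$-polytope $\TT$ with $m=d+k$ facets lies in a simplex $\SS$ with $\vol(\SS)\le(47m/k)^{k/2}\vol(\TT)$.
\end{lemma}

\proof
Write $\TT=\{p\ |\ l_i(p)\ge0,\ 1\le i\le m\}$ with affine functions $l_i$. Let $p^*$ maximize $\prod_il_i$ on $\TT$, and rescale the $l_i$ so that $l_i(p^*)=1$. The gradient of $\sum_i\log l_i$ vanishes at $p^*$, so $\sum_il_i$ is identically $m$.

The claim is affinely invariant. Applying the map $(l_1,\dots,l_m)$, we may therefore assume that
$$\TT=({\bf 1}+U)\cap\R_+^m,$$
where ${\bf 1}=(1,\dots,1)$ and $U$ is a $d$-dimensional linear subspace orthogonal to ${\bf 1}$.

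By the Cauchy--Binet formula there is a set $I$ of $d$ coordinates such that the projection $U\to\R^I$ multiplies volumes by at least $\binom mk^{-1/2}$. The simplex
$$\SS:=\Big\{s\in{\bf 1}+U\ \Big|\ s_i\ge0\ {\rm for}\ i\in I,\ \sum_{i\in I}s_i\le m\Big\}$$
contains $\TT$, and
\begin{equation}\label{upper}
\vol(\SS)\le\binom mk^{1/2}\frac{m^d}{d!}\le\Big(\frac{em}{k}\Big)^{k/2}e^m .
\end{equation}

To bound $\vol(\TT)$ from below, let $X$ have $m$ independent standard exponential coordinates. Let $Y$ be the orthogonal projection of $X$ to the $k$-dimensional space $U^\perp$. Then $Y$ has mean ${\bf 1}$ and identity covariance matrix. Its density is
$$f(y)=\int_{(y+U)\cap\R^m_+}e^{-\sum_i s_i}\,ds .$$
This function is log-concave by Pr\'ekopa's theorem, and $f({\bf 1})=e^{-m}\vol(\TT)$. Jensen's inequality, together with the fact that the Gaussian has the largest entropy for a given covariance, yields
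$$\log f({\bf 1})\ge\int f\log f\ge-\frac k2\log(2\pi e).$$
Thus $\vol(\TT)\ge e^m(2\pi e)^{-k/2}$. Combining this with (\ref{upper}) and $2\pi e^2<47$ proves the lemma.
\kkk

For part $(ii)$ we use a standard product construction.

\begin{lemma}\label{lemma6}
Let $\KK_1,\TT_1\subset\E^a$ and $\KK_2,\TT_2\subset\E^b$ be convex bodies. Then there is a convex body $\KK\subset\E^{a+b}$ with
$$\sys(\KK,\TT_1\times\TT_2)\ge\sys(\KK_1,\TT_1)\,\sys(\KK_2,\TT_2).$$
\end{lemma}

\proof
Scale and translate $\KK_i$ so that $\xi_{\TT_i}(\KK_i)=1$ and $o$ is an interior point of $\KK_i$. Let $\KK$ be the convex hull of $\KK_1\times\{o\}$ and $\{o\}\times\KK_2$. Its volume is
$$\frac{a!\,b!}{(a+b)!}\,\vol(\KK_1)\,\vol(\KK_2).$$
The $(\TT_1\times\TT_2)$-length of a closed path is the sum of the $\TT_i$-lengths of its two projections. Suppose this sum is at most $1$. Then, for a suitable $\lambda\in[0,1]$, the path has a translate in $\lambda\KK_1\times(1-\lambda)\KK_2\subset\KK$. Hence $\xi_{\TT_1\times\TT_2}(\KK)\ge1$, and the claim follows.
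\kkk

Let $k\le d$ and put $j:=\lfloor(k-1)/3\rfloor$, so that $d-2j\ge1$. Take for $\TT$ the product of a simplex of dimension $d-2j$ with $j$ copies of the pentagon from \cite{HO}. This polytope has $d+3j+1\le d+k$ facets. By Theorem~\ref{first} the simplex has a partner with systolic ratio $1$. Repeated use of Lemma~\ref{lemma6} then gives a body $\KK$ with $\sys(\KK,\TT)\ge\varrho^j$. This finishes the proof of Theorem~\ref{third}.

\section{Proof of Theorem~\ref{fourth}}

In both parts we scale $\KK$ so that $\xi_\TT(\KK)=1$. We then have to show that $\vol(\KK)\ge1/(d!\,\vol(\TT))$.

\medskip

{\it Frusta.} Let $\SS$ be a simplex with normals $e_0,\dots,e_d$ as in (\ref{normal}). Let $\TT$ be obtained from $\SS$ by cutting off a homothetic copy of ratio $\delta\in(0,1)$ at the vertex opposite to the facet with normal $e_0$. Then $\vol(\TT)=(1-\delta^d)\vol(\SS)$. Lemma~\ref{lemma1}$(ii)$ gives $h_\SS(e_0)+h_\SS(-e_0)=1$, and so
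$$h_\TT(e_0)+h_\TT(-e_0)=1-\delta .$$
Consequently the segment $[o,e_0/(1-\delta)]$, run back and forth, has $\TT$-length $1$. So there is a point $y$ such that both $y$ and $y-e_0/(1-\delta)$ lie in $\KK$. As in the Rogers--Shephard argument \cite{RS}, convexity now yields
$$\delta\KK+(1-\delta)y\subset\KK\cap(\KK+e_0).$$
Therefore the set $\KK':=\KK\setminus(\KK+e_0)$ has volume at most $(1-\delta^d)\vol(\KK)$.

On the other hand, $\TT\subset\SS$ implies $\xi_\SS(\KK)\ge1$. By Lemma~\ref{lemma2}, each coset of $\Lambda_\SS$ contains a point $x\in\KK$. The last member of the sequence $x,\,x-e_0,\,x-2e_0,\dots$ that lies in $\KK$ belongs to $\KK'$. So $\KK'$ meets every coset as well. Thus
$$(1-\delta^d)\vol(\KK)\ge\vol(\KK')\ge\det\Lambda_\SS=\frac1{d!\,\vol(\SS)},$$
which is the required inequality.

\medskip

{\it Products.} Let $\TT=\TT_1\times\TT_2\subset\E^a\times\E^b$ with $a+b=d$. Here $\TT_1$ is a segment ($a=1$) or a triangle ($a=2$), and $\TT_2$ is a Viterbo body.

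Let $\KK_2$ be the projection of $\KK$ to $\E^b$. Every closed path in $\E^b$ of $\TT_2$-length at most $1$ has a translate in $\KK$, and hence one in $\KK_2$. So $\xi_{\TT_2}(\KK_2)\ge1$, and
\begin{equation}\label{proj}
\vol(\KK_2)\ge\frac{1}{b!\,\vol(\TT_2)} .
\end{equation}

Next we find convex sets ${\bf C}_1,\dots,{\bf C}_a\subset\E^a$, each having a translate in $\KK$, whose mixed volume in $\E^a$ is
\begin{equation}\label{mixed}
v({\bf C}_1,\dots,{\bf C}_a)=\det\Lambda_{\TT_1}=\frac{1}{a!\,\vol(\TT_1)} .
\end{equation}
If $a=1$, take the segment ${\bf C}_1=[o,e_1]$. If $a=2$, take the convex hulls of the two paths $\PP_\sigma$ belonging to $\TT_1$ that traverse $e_0,e_1,e_2$ in opposite cyclic orders. Up to translation these are a triangle of area $\frac12\det\Lambda_{\TT_1}$ and its reflection in a point. The mixed area of such a pair is twice the area of the triangle, which gives (\ref{mixed}).

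Mixed volumes are monotone and translation invariant. Using also the projection formula for mixed volumes \cite[Theorem 5.3.1]{S}, we obtain
$$\vol(\KK)\ge V({\bf C}_1,\dots,{\bf C}_a,\KK,\dots,\KK)=\binom da^{-1}v({\bf C}_1,\dots,{\bf C}_a)\,\vol(\KK_2).$$
By (\ref{proj}) and (\ref{mixed}) the right-hand side is at least $1/(d!\,\vol(\TT))$. This completes the proof of Theorem~\ref{fourth}.

\end{document}
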